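\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Slicing the hypercube with multiplicity,\\ and a counterexample to the plank-avoidance hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Suppose that each variable is read by at most $D$ gates in a layer of threshold gates, and that we fix all but a $q$-fraction of the variables. How many gates can we make constant? Zhou and Li showed that one can leave only a $D^{1/2}q$-fraction of them non-constant, up to logarithmic factors. They formulated a hypothesis in which the exponent $1/2$ is replaced by a smaller number $\beta$, and showed that the case $\beta=0$ would determine the exponent of the wire complexity of parity at every constant depth. We disprove this hypothesis for all $\beta<1/3$, even if the live variables and the assignment may both be chosen freely. The counterexample comes from a collection of only $O(n\sqrt t)$ hyperplanes slicing every edge of the $n$-dimensional hypercube $t$ times, for $t\leq n$. We also show that, for normal vectors with entries $\pm1$ spanning a space of dimension at most $r\leq \min(n,t)$, the minimum size of a collection slicing every edge $t$ times has order exactly $tn/\sqrt r$.
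\end{abstract}

\section{Introduction}

A \emph{threshold gate} takes an input $x\in\{-1,1\}^n$ and tests whether $\ip{a}{x}>b$, for some weight vector $a\in\RR^n$ and some $b\in\RR$. A long-standing problem in circuit complexity asks how many wires are needed to compute the parity function with a circuit of such gates of given depth. The best known construction is due to Paturi and Saks \cite{paturi-saks}. In its statement, $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.

\begin{theorem}[see \cite{paturi-saks}]\label{thm-ps}
For every fixed $d\geq 2$, the parity of $n$ bits is computed by a threshold circuit of depth $d$ with $O(n^{1+1/(F_{d+1}-1)})$ wires.
\end{theorem}

The exponent here is $1+\Theta(c^{-d})$, where $c=(1+\sqrt5)/2$ is the golden ratio. Impagliazzo, Paturi and Saks \cite{ips} proved a lower bound of the same shape with $c=1+\sqrt2$, and Zhou and Li \cite{zhou-li} recently obtained $c=2$. The value of the base matters beyond the parity function: Chen and Tell \cite{chen-tell} showed that lower bounds of this shape with $c$ close to $1$, for certain other functions, would separate $\mathsf{TC}^0$ from $\mathsf{NC}^1$.

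Both lower bounds are proved by removing the layers of the circuit one at a time. Let us call any finite non-empty list of threshold gates on the variables $x_1,\dots,x_n$ a \emph{layer}. A gate \emph{reads} the variables that have non-zero weight in it, and their number is its \emph{fan-in}. The \emph{read-degree} of a layer is the largest number of gates reading a single variable. A \emph{restriction} consists of a set of \emph{live} variables together with an assignment of values in $\{-1,1\}$ to all other variables. We say that a random restriction has \emph{rate} $q$ if each variable is live independently with probability $q$. The assignment may depend in any way on the layer and on the set of live variables.

For every layer of read-degree $D$, Zhou and Li \cite{zhou-li} constructed a random restriction of rate $q$ under which each gate stays non-constant with probability at most $D^{1/2}q$, up to logarithmic factors. Their \emph{Sparse Average Plank-Avoidance Hypothesis} with exponent $\beta$ postulates a restriction lemma with $D^{\beta}$ in place of $D^{1/2}$. In particular, it requires a positive answer to the following question.

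\begin{problem}\label{problem-main}
Let $0\leq\beta<1/2$. Is there a constant $C$ such that, for every layer on $n\geq 2$ variables with read-degree at most $D$ and every $0<q\leq 1/D$, some random restriction of rate $q$ leaves an expected fraction of at most $C(\log n)^C\cdot D^{\beta}q$ of the gates non-constant?
\end{problem}

Zhou and Li \cite[Theorem 1.10]{zhou-li} proved that their hypothesis implies a wire lower bound for parity with base
\begin{equation}\label{eq-base}
c=\frac{1+\beta+\sqrt{(1+\beta)^2+4}}{2}.
\end{equation}
For $\beta=0$, their bound would match Theorem \ref{thm-ps} up to logarithmic factors at every constant depth. They also showed \cite[Theorem 1.9]{zhou-li} that $\beta<1/2$ cannot be achieved by independently rounding a point of $[-1+\gamma,1-\gamma]^n$ for constant $\gamma>0$. This limits one family of methods, and it leaves the hypothesis open for every $\beta$.

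We show that the hypothesis is false for $\beta=0$, and indeed for all $\beta<1/3$.

\begin{theorem}\label{thm-main}
For every $D\geq 100$ there is an integer $2\leq f\leq D^{2/3}$ with the following property. For every positive multiple $n$ of $f$, there is a layer on $n$ variables with read-degree at most $D$, whose gates have fan-in $f$ and weights in $\{-1,0,1\}$, such that the following holds for all $0<q\leq 1/D$.
\begin{itemize}
\item[(a)] Every restriction with exactly $qn$ live variables leaves at least a $(D^{1/3}q/400)$-fraction of the gates non-constant.
\item[(b)] Under every random restriction of rate $q$, the expected fraction of non-constant gates is at least $D^{1/3}q/400$.
\end{itemize}
\end{theorem}

Taking $n$ to be polynomial in $D$ in part (b) gives a negative answer to Problem \ref{problem-main} for every $\beta<1/3$. Part (a) shows that a clever choice of the live variables does not help either. Consequently, (\ref{eq-base}) cannot yield any base smaller than $(2+\sqrt{13})/3\approx1.868$, and this route cannot establish the optimality of Theorem \ref{thm-ps}. We do not determine the wire complexity of parity itself, and Problem \ref{problem-main} remains open for $1/3\leq\beta<1/2$; see Subsection \ref{subsec-exponent}.

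Theorem \ref{thm-main} comes from a geometric construction. A hyperplane \emph{slices} an edge of the hypercube $\{-1,1\}^n$ if the endpoints of the edge lie strictly on opposite sides of it. Let $S_t(n)$ be the minimum size of a collection of hyperplanes slicing every edge at least $t$ times. The case $t=1$ has been studied for over fifty years (see \cite{saks}). O'Neil \cite{oneil} proved that a hyperplane slices at most $\lceil n/2\rceil\binom{n}{\lfloor n/2\rfloor}$ edges. This is at most a $(1/\sqrt n)$-fraction of all edges, so
\begin{equation}\label{eq-oneil}
S_t(n)\geq t\sqrt n.
\end{equation}
For $t=1$, stronger lower bounds were found by Yehuda and Yehudayoff \cite{yehuda-yehudayoff}, Klein \cite{klein}, Sauermann and Xu \cite{sauermann-xu} and Xie \cite{xie}, and most recently Wang and Zhang obtained $S_1(n)=\Omega(n/\log n)$ (see the account in \cite{random-slicing}). The best known upper bound is $S_1(n)\leq 4n/5+O(1)$, by Soiffer et al.\ \cite{soiffer}. Multiplicities have been studied for the related problem of covering the vertices, notably by Clifton and Huang \cite{clifton-huang}.

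Repeating a collection $t$ times shows that $S_t(n)\leq tn$. If all normal vectors have non-negative entries, then this cannot be improved, because each hyperplane slices at most one edge of a monotone path. Our second theorem shows how much can be saved by using normal vectors in several independent directions.

\begin{theorem}\label{thm-rank}
Let $1\leq r\leq\min(n,t)$. Consider collections of hyperplanes slicing every edge of $\{-1,1\}^n$ at least $t$ times, whose normal vectors lie in $\{-1,1\}^n$ and span a space of dimension at most $r$. Every such collection has size at least $tn/\sqrt{2r}$, and there is such a collection of size at most $17tn/\sqrt r$.
\end{theorem}

Taking $r=\min(n,t)$ and using (\ref{eq-oneil}), we obtain the following bounds for arbitrary hyperplanes.

\begin{corollary}\label{coro-slicing}
If $t\leq n$, then $S_t(n)\leq 17n\sqrt t$. If $t\geq n$, then $t\sqrt n\leq S_t(n)\leq 17t\sqrt n$.
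\end{corollary}

The proofs are short. The linear forms given by the rows of a Hadamard matrix cannot all be large at the same point of the cube, a fact which Zhou and Li also use (for matrices of small operator norm) in their example. They place one threshold on each form, and rely on the rounding noise to hit it. We instead place a threshold at every level in the typical range of each form, so that no vertex can escape. For the lower bound in Theorem \ref{thm-rank}, we follow Klein \cite{klein} in biasing the cube by a random vector from the span of the normal vectors. We analyze the resulting random edge with the Margulis--Russo formula and Gaussian integration by parts.

\textit{Notation.} We write $[n]=\{1,\dots,n\}$. The letters $f,n,r,s,t$ denote positive integers. Collections of hyperplanes are counted with repetition; a small perturbation of the constant terms makes the hyperplanes distinct without affecting the edges they already slice.

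\section{Proof of Theorem \ref{thm-rank}}

We begin with the construction, which will also be the building block for Theorem \ref{thm-main}.

\begin{proposition}\label{propo-construction}
Let $r\leq n$ be a power of two. Then there is a collection of at most $4n\sqrt r$ hyperplanes slicing every edge of $\{-1,1\}^n$ at least $r/2$ times. It uses only $r$ different normal vectors, all of which lie in $\{-1,1\}^n$.
\end{proposition}

\begin{proof}
Since $r$ is a power of two, there is an $r\times r$ matrix $M$ with entries in $\{-1,1\}$ such that $M^{T}M=rI$. Partition $[n]$ into sets $B_1,\dots,B_r$ of size at most $\lceil n/r\rceil\leq 2n/r$. For $j\in[r]$, let $a_j\in\{-1,1\}^n$ be the vector whose $i$-th entry is $M_{ju}$ whenever $i\in B_u$. Put $w=3n/\sqrt r$. Our collection consists of the hyperplanes
\[\ip{a_j}{x}=b\qquad\text{for all $j\in[r]$ and all integers $b\equiv n-1 \ (\mathrm{mod}\ 2)$ with $|b|\leq w$}.\]
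There are at most $w+1$ choices for $b$, so the collection has size at most $r(w+1)=3n\sqrt r+r\leq 4n\sqrt r$.

Consider any point $z\in[-1,1]^n$, and define $y\in\RR^r$ by $y_u=\sum_{i\in B_u}z_i$. Then $|y_u|\leq 2n/r$ for all $u$, and therefore
\begin{equation}\label{eq-parseval}
\sum_{j=1}^r\ip{a_j}{z}^2=\|My\|_2^2=r\|y\|_2^2\leq 4n^2.
\end{equation}
It follows that at most $4n^2/w^2=4r/9$ indices $j$ satisfy $|\ip{a_j}{z}|>w$.

Now let $z$ be the midpoint of an edge. One coordinate of $z$ is zero and all others are $\pm1$, so each $\ip{a_j}{z}$ is an integer congruent to $n-1$ modulo $2$. Hence, for at least $5r/9\geq r/2$ indices $j$, the hyperplane $\ip{a_j}{x}=\ip{a_j}{z}$ belongs to our collection. At the endpoints of the edge, the form $\ip{a_j}{x}$ takes the values $\ip{a_j}{z}\pm1$. So each of these hyperplanes slices the edge.
\end{proof}

For the lower bound, we weight the edges in a way that depends only on the span of the normal vectors. Let $V\subseteq\RR^n$ be a subspace of dimension at most $r$, and let $P$ be the orthogonal projection onto $V$. Let $Z$ be a standard Gaussian vector in $\RR^n$, and put
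\[G=\sqrt{n/r}\cdot PZ.\]
We write $\varphi$ and $\Phi$ for the density and the distribution function of a standard Gaussian variable. For $u\in\RR^n$, let $\mu_u$ be the product distribution on $\{-1,1\}^n$ in which the $i$-th coordinate equals $1$ with probability $\Phi(u_i)$.

Given a hyperplane $H$ with equation $\ip{a}{x}=b$, sample a vertex from $\mu_u$ and consider the edge through it in direction $i$. Let $I_{H,i}(u)$ be the probability that exactly one endpoint $x$ of this edge satisfies $\ip{a}{x}>b$. This is at least the probability that $H$ slices the edge.

\begin{claim}\label{claim-one-hyperplane}
If the normal vector $a$ of $H$ lies in $V\cap\{-1,1\}^n$, then
\[\sum_{i=1}^n\EE\big[\varphi(G_i)\,I_{H,i}(G)\big]\leq\sqrt{\frac{r}{2\pi}}.\]
\end{claim}

\begin{proof}
Let $F(u)=\mu_u(\{x:\ip{a}{x}>b\})$. This is a multilinear polynomial in $\Phi(u_1),\dots,\Phi(u_n)$, so $F$ is smooth and has bounded gradient. Its derivative with respect to $\Phi(u_i)$ is the expected change in the indicator of $\ip{a}{x}>b$ when $x_i$ is changed from $-1$ to $1$. Whenever this change is non-zero, it equals $a_i$. Thus $\partial_iF(u)=a_i\varphi(u_i)I_{H,i}(u)$, and since $a_i^2=1$ we obtain
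\[\ip{a}{\nabla F(u)}=\sum_{i=1}^n\varphi(u_i)I_{H,i}(u).\]
We apply Gaussian integration by parts to the function $z\mapsto F(\sqrt{n/r}\cdot Pz)$. As $P$ is symmetric and $Pa=a$, this gives
\[\EE\big[\ip{a}{Z}F(G)\big]=\sqrt{n/r}\cdot\EE\big[\ip{a}{\nabla F(G)}\big]=\sqrt{n/r}\cdot\sum_{i=1}^n\EE\big[\varphi(G_i)I_{H,i}(G)\big].\]
On the other hand, we have $0\leq F\leq1$, and $\ip{a}{Z}$ is a centered Gaussian variable of variance $n$. So the left-hand side is at most $\EE[\max(\ip{a}{Z},0)]=\sqrt{n/(2\pi)}$, and the claim follows.
\end{proof}

The next claim shows that the total weight of the edges is large.

\begin{claim}\label{claim-total-weight}
We have $\sum_{i=1}^n\EE[\varphi(G_i)]\geq n/\sqrt{4\pi}$.
\end{claim}

\begin{proof}
Each $G_i$ is a centered Gaussian variable of variance $v_i=(n/r)P_{ii}$, and hence $\EE[\varphi(G_i)]=1/\sqrt{2\pi(1+v_i)}$. The trace of $P$ is at most $r$, so the average of $v_1,\dots,v_n$ is at most $1$. The claim now follows from Jensen's inequality, as $v\mapsto(1+v)^{-1/2}$ is convex and decreasing.
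\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank}]
Let $\mathcal H$ be a collection as in the theorem, and let $V$ be the span of its normal vectors. Every edge is sliced at least $t$ times, so $\sum_{H\in\mathcal H}I_{H,i}(u)\geq t$ for all $i\in[n]$ and $u\in\RR^n$. By Claims \ref{claim-one-hyperplane} and \ref{claim-total-weight},
\[\frac{tn}{\sqrt{4\pi}}\leq t\sum_{i=1}^n\EE[\varphi(G_i)]\leq\sum_{H\in\mathcal H}\sum_{i=1}^n\EE\big[\varphi(G_i)I_{H,i}(G)\big]\leq|\mathcal H|\sqrt{\frac r{2\pi}}.\]
This rearranges to $|\mathcal H|\geq tn/\sqrt{2r}$.

For the upper bound, let $r_0$ be the power of two with $r/2<r_0\leq r$, and take $\lceil 2t/r_0\rceil$ copies of the collection that Proposition \ref{propo-construction} gives for $r_0$. Then every edge is sliced at least $t$ times. Since $t\geq r_0$, the number of hyperplanes is at most
\[\frac{3t}{r_0}\cdot4n\sqrt{r_0}\leq\frac{12\sqrt2\cdot tn}{\sqrt r}\leq\frac{17tn}{\sqrt r}.\qedhere\]
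\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We will split the variables into blocks of size $f$, and put a copy of the construction from Proposition \ref{propo-construction} on each block. With a single partition, a restriction could hide all of its live variables in a few blocks. To prevent this, we use several partitions. The following claim is an instance of the usual probabilistic construction of expanders.

\begin{claim}\label{claim-partitions}
Let $n$ be a multiple of $f$. Then there are six partitions of $[n]$ into blocks of size $f$ such that every non-empty set $A\subseteq[n]$ with $|A|\leq n/(24f^{3/2})$ meets more than $|A|/2$ blocks in at least one of the partitions.
\end{claim}

\begin{proof}
Choose six ordered partitions independently and uniformly at random. Fix a set $A$ of size $s\leq n/(24f^{3/2})$, and put $p=s/n$. In one partition, any $\lfloor s/2\rfloor$ specified blocks form a uniformly random subset of $[n]$ of density at most $pf/2$. So they contain $A$ with probability at most $(pf/2)^s$. The number of ways to specify these blocks is
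\[\binom{n/f}{\lfloor s/2\rfloor}\leq\left(\frac{2e}{pf}\right)^{s/2},\]
where we used that $x\mapsto(eN/x)^x$ is increasing for $0<x\leq N$. Hence $A$ meets at most $s/2$ blocks of this partition with probability at most $(epf/2)^{s/2}$.

There are at most $(e/p)^s$ sets of size $s$. The probability that one of them meets at most $s/2$ blocks in all six partitions is therefore at most
\[\left(\frac ep\right)^s\left(\frac{epf}2\right)^{3s}=\left(\frac{e^4p^2f^3}8\right)^s\leq\left(\frac{e^4}{8\cdot24^2}\right)^s\leq3^{-s}.\]
The sum of these bounds over all $s\geq1$ is less than $1$, so suitable partitions exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f$ be the largest power of two with $24f^{3/2}\leq D$. Since $D\geq100$, we have $2\leq f\leq D^{2/3}$. By maximality, $D<24(2f)^{3/2}$, which gives
\begin{equation}\label{eq-f}
\sqrt f\geq D^{1/3}/4.1.
\end{equation}
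Apply Proposition \ref{propo-construction} in dimension $f$ with $r=f$. We obtain $k\leq4f^{3/2}$ hyperplanes slicing every edge of $\{-1,1\}^f$ at least $f/2$ times.

Now let $n$ be a multiple of $f$, and take six partitions as in Claim \ref{claim-partitions}. For each block of each partition, and each of the $k$ hyperplanes $\ip{a}{x}=b$, we add a gate testing $\ip{a}{x}>b$ on the variables of that block. All gates have fan-in $f$ and weights in $\{-1,0,1\}$. Every variable is read by $6k\leq24f^{3/2}\leq D$ gates, and the total number of gates is $6kn/f\leq24n\sqrt f$.

Suppose that a block contains a live variable of some restriction. Then the restriction leaves a face of positive dimension in the hypercube of this block. Any edge of this face is sliced by at least $f/2$ of our hyperplanes. So, whatever values were assigned to the other variables, at least $f/2$ of the gates on this block remain non-constant.

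For part (a), note that $qn\leq n/D\leq n/(24f^{3/2})$. By Claim \ref{claim-partitions}, more than $qn/2$ blocks contain a live variable. Using (\ref{eq-f}), the fraction of non-constant gates is at least
\[\frac{(qn/2)(f/2)}{24n\sqrt f}=\frac{q\sqrt f}{96}\geq\frac{D^{1/3}q}{400}.\]

For part (b), note that $fq\leq f/D\leq1/24$. Each block therefore contains a live variable with probability at least $fq(1-q)^{f-1}\geq fq/2$. In that case, the fraction of its gates that remain non-constant is at least $(f/2)/k\geq1/(8\sqrt f)$. All blocks carry the same number of gates, so the expected fraction of non-constant gates is at least $q\sqrt f/16\geq D^{1/3}q/400$.
\end{proof}

\section{Concluding remarks}

\subsection{The optimal exponent in Problem \ref{problem-main}}\label{subsec-exponent}

The restriction lemma of Zhou and Li has a second conclusion. For a gate of fan-in $f$, count its live inputs if it is non-constant and has at least two of them, and count zero otherwise. They bound the expectation of this count by $fD^{1/2}q^2$, up to logarithmic factors. Our layer shows that the exponent of $D$ cannot be lowered below $1/3$ here either. Indeed, for $q\leq 1/D$ a block has exactly two live variables with probability at least $f^2q^2/8$. So the expected count, averaged over the gates, is at least
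\[2\cdot\frac{f^2q^2}{8}\cdot\frac1{8\sqrt f}\geq\frac{fD^{1/3}q^2}{400}.\]

We do not know whether the optimal exponent in Problem \ref{problem-main} is $1/3$, $1/2$, or something in between. The proof of Theorem \ref{thm-main}(b) indicates what a positive answer for any $\beta<1/2$ would involve. If $k$ hyperplanes slice every edge of $\{-1,1\}^n$ at least $t$ times, then they form a layer of read-degree at most $k$. For small $q$, every random restriction of rate $q$ leaves an expected fraction of at least $tnq/(2k)$ of its gates non-constant. Hence a positive answer would imply
\[S_t(n)\geq (tn)^{1/(1+\beta)}/(\log n)^{O(1)}.\]
For $t=\lceil\sqrt n\rceil$, this would be a superlinear lower bound, whereas (\ref{eq-oneil}) gives only a linear one. It would be interesting to know whether the bound $S_t(n)=O(n\sqrt t)$ in Corollary \ref{coro-slicing} is tight for all $t\leq n$. By Theorem \ref{thm-rank}, a substantially smaller collection with normal vectors in $\{-1,1\}^n$ would need these vectors to span a space of dimension much larger than $t$.

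\subsection{Covers and faulty gates}

The construction in Proposition \ref{propo-construction} has two further uses. First, one can take $b\equiv n\pmod 2$ and apply (\ref{eq-parseval}) to vertices in place of midpoints. For $t\leq n$, this gives $O(n\sqrt t)$ hyperplanes covering every vertex of the hypercube at least $t$ times, with every variable appearing in every equation.

Second, it gives circuits for parity that tolerate faults. For each $j$, the product $x_1\dotsm x_n$ is determined by $\ip{a_j}{x}$, and it changes sign whenever this value increases by $2$. Regard the gates with weight vector $a_j$ as functions with values in $\{0,1\}$. A sum of these gates with alternating coefficients $\pm2$, plus a suitable constant, then takes only the values $\pm1$, and equals $x_1\dotsm x_n$ whenever $|\ip{a_j}{x}|\leq w$. By (\ref{eq-parseval}), the sum of these expressions over all $j\in[r]$ has the same sign as $x_1\dotsm x_n$ and has absolute value at least $r/9$. Changing the output of one gate changes this sum by $2$. For $t\leq n/40$, we may choose a power of two $r$ with $18t<r\leq36t$. We obtain a depth-two threshold circuit with $O(n\sqrt t)$ gates which computes parity correctly even if the outputs of any $t$ of its bottom gates are changed.

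\end{document}
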